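\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Log-Concave Pricing is $\exists\mathbb{R}$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\AR}{\forall\mathbb{R}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Os}{O^{*}}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of pricing items for a unit-demand buyer with independent, continuously distributed values. When the densities are piecewise polynomials with rational coefficients, deciding whether a given revenue can be exceeded is complete for the existential theory of the reals. This holds even if every density is log-concave, so that every distribution has a monotone hazard rate and is regular in Myerson's sense. For the same distributions we prove that there is no fully polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$, which answers a question of Cai and Daskalakis~\cite{CD15}. We also exhibit suboptimal prices that cannot be improved without using exponentially many bits. All three results come from one construction, which places an arbitrary quartic form at the top of the seller's revenue function.
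\end{abstract}

\section{Introduction}

The standard model of Bayesian mechanism design assumes independent values with well-behaved densities. The usual conditions, in increasing order of strength, are regularity~\cite{Myerson}, a monotone hazard rate (MHR), and log-concavity~\cite{BB05}. Any of them makes the pricing of one item a concave problem in the probability of sale. We ask whether they also make it tractable to price many items for a unit-demand buyer.

Much is known about approximating this problem. There are constant-factor algorithms~\cite{CHK07,CHMS10,JL24}, and Cai and Daskalakis~\cite{CD15} gave a polynomial-time approximation scheme (PTAS) for MHR distributions and an additive PTAS for values in $[0,1]$. They asked whether the latter can be made polynomial in the inverse of the error.

The known lower bounds concern discrete distributions. Daskalakis, Deckelbaum and Tzamos~\cite{DDT12} proved SQRT-SUM-hardness when the values or probabilities are irrational. Chen, Diakonikolas, Paparas, Sun and Yannakakis~\cite{CDPSY} then proved NP-completeness for rational distributions of support three. The hardness results for randomized mechanisms also use finite supports~\cite{CDOPSY,DDT14,LLW26}. The authors of~\cite{DDT12} cautioned that an implicit description can hide a hard problem inside a single distribution, and they left open how to study continuous distributions in a robust way. To our knowledge, no hardness result was known for independent values with regular densities.

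\smallskip We work with densities that are explicit piecewise polynomials over the rationals. In this format the revenue of any rational price vector can be computed exactly in polynomial time, so any difficulty belongs to the optimization. We prove three results, each for independent values with log-concave densities.
\begin{itemize}
\item Deciding whether the optimal revenue exceeds a given number is $\ER$-complete, that is, equivalent to deciding whether a system of polynomial equations has a real solution. Verifying that given prices are optimal is $\AR$-complete (Theorem~\ref{thm:exact}).
\item Improving on a suboptimal price vector can require prices with exponentially many bits (Theorem~\ref{thm:bits}).
\item There is no fully polynomial-time approximation scheme (FPTAS), additive or multiplicative, unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:approx}).
\end{itemize}
The continuous problem is therefore strictly harder than the discrete one unless $\mathrm{NP}=\ER$. Moreover, a PTAS is the best kind of guarantee available for MHR distributions. In contrast, the hard instances of~\cite{DDT12} all admit an FPTAS.

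Reductions for discrete distributions store information in the positions of atoms. A log-concave density has a single mode and leaves no room for such gadgets. We instead build a market in which the seller is almost indifferent about the prices of $n$ of the items. In this market, perturbations small enough to preserve log-concavity decide which prices are best, and we show that they can prescribe the Taylor expansion of the revenue exactly. The general plan of making revenue imitate a polynomial appears in~\cite{CDPSY}, where the polynomial is a quadratic encoding PARTITION. The use of quartic forms to make local optimality hard goes back to Murty and Kabadi~\cite{MK87}.

\section{Preliminaries}

A seller posts prices $p_1,\ldots,p_N\ge 0$ for $N$ items. The buyer's values $v_1,\ldots,v_N$ are independent and nonnegative. He buys an item maximizing $v_j-p_j$ if this maximum is positive, and buys nothing otherwise. All our distributions have densities, so ties have probability zero. We write $\Rev(p)$ for the expected payment and $\OPT$ for its maximum over real price vectors.

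An \emph{instance} specifies each density by a list of bounded intervals with rational endpoints and a rational polynomial on each interval, with all coefficients written out. It is \emph{log-concave} if each density is supported on an interval and has a concave logarithm there. This can be checked in polynomial time by univariate sign tests. A log-concave density $f$ with distribution function $F$ is MHR, hence regular, and $f/F$ is non-increasing~\cite{BB05}.

If $f_j$ and $F_j$ are the density and distribution function of $v_j$, then
\begin{equation}\label{eq:rev}
\Rev(p)=\sum_{j}p_j\int_0^\infty f_j(p_j+u)\prod_{k\ne j}F_k(p_k+u)\,du .
\end{equation}
To evaluate this, we sort the shifted breakpoints, and then multiply and integrate polynomials on each resulting interval. This takes polynomially many arithmetic operations and comparisons for real $p$, and polynomial time for rational $p$.

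The class $\ER$ consists of the problems that reduce in polynomial time to deciding existential sentences over the reals, and $\AR$ consists of their complements~\cite{SS17}. A problem is in $\ER$ exactly when its yes-instances have real witnesses that a real RAM can verify in polynomial time~\cite{EHM20}. The class contains NP and SQRT-SUM, and it was recently shown to lie in the counting hierarchy~\cite{Meiburg}.

For $x\in\R^n$ we write $|x|$ for the Euclidean norm, and $\one$ is the all-ones vector. Let $\mathcal P_d$ be the space of polynomials in $x$ of degree at most $d$, and let $\|P\|$ be the sum of the absolute values of the coefficients of $P$. We write $[\varphi]_d$ for the Taylor polynomial of $\varphi$ of degree $d$ at $x=0$, and put $D=\sum_i\partial/\partial x_i$. A bound holds \emph{in $C^k$} if it holds for the function and all its partial derivatives of order at most $k$.

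\section{Complexity of Log-Concave Revenue Functions}

In this section we show that the revenue function of a log-concave instance can imitate any quartic form, meaning any homogeneous polynomial of degree four.

\begin{theorem}\label{thm:main}
There are a constant $c$ and a polynomial-time algorithm with the following property. The input is a rational quartic form $Q$ in $n\ge2$ variables with $\|Q\|\le1$. The output is a log-concave instance with $n+2$ items and values in $[1/2,1]$, together with a rational price vector $p^*$. Let $\lambda=\max\{0,-\min_{|\xi|=1}Q(\xi)\}$.
\begin{enumerate}
\item If $\lambda=0$, then $p^*$ is optimal.
\item If $\lambda>0$, then $p^*$ is not even a local maximum of $\Rev$, and $\OPT\ge \Rev(p^*)+\lambda^5/n^{c}$.
\item If $\Rev(p)>\Rev(p^*)$, then $0<|(p_i-p_j)-(p^*_i-p^*_j)|\le\sqrt{2\lambda}$ for some items $i,j$.
\end{enumerate}
\end{theorem}

The instance has a \emph{premium} item $A$, a \emph{basic} item $B$, and \emph{ordinary} items $1,\ldots,n$. Nearly every buyer takes $A$. The seller keeps $B$ cheap so that nobody leaves without buying, and prices the ordinary items about halfway between the two. The lower tails of $A$ and $B$ have the same, nearly exponential, shape. An ordinary item therefore draws buyers from $A$ and from $B$ in equal numbers, and its price has almost no effect on revenue.

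We then perturb $A$ and $B$ twice. The first perturbation is a \emph{wall} that keeps the ordinary prices near $p^*$. The second is much weaker and inserts $Q$. Since $\lambda$ can be doubly exponentially small, inserting $Q$ approximately would not be enough. We remove all low-order errors exactly by solving a linear system over the rationals. The proof occupies the rest of this section.

\paragraph{Parameters.} We set
$$\delta=n^{-c_1},\qquad m=n^{2c_2},\qquad \epsilon=m^{-3/2},\qquad L=5\lceil\log_2 m\rceil ,$$
where $c_1$ is a large absolute integer constant and $c_2\ge c_1$ is a large integer constant chosen after it. Note that $m^{-2}\le\epsilon\delta$ and $e^{-L}\le m^{-5}$. We write $\Os(y)$ for a quantity of absolute value at most $n^{O(1)}y$, \emph{where the exponent does not depend on $c_1$ or $c_2$}. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute as well. Every estimate assumes that $c_2$ is large enough.

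Our substitute for the exponential function is
$$\Phi(u)=(1+u/m)^m\ \text{ for }u\ge-m,\qquad \Phi(u)=0\ \text{ for }u<-m.$$
It satisfies $\Phi=(1+u/m)\Phi'$. For $0\le j\le12$ we have
\begin{equation}\label{eq:phi}
\begin{aligned}
\Phi^{(j)}(u)&=e^u\bigl(1+O((1+u^2)/m)\bigr)&&\text{if }|u|\le\sqrt m,\\
\Phi^{(j)}(u)&=e^u+O(e^{u/2}/m)&&\text{if }u\le5 .
\end{aligned}
\end{equation}
Let $\gamma(u)=u^{12}(1-u)^{12}$ on $[0,1]$ and $\gamma=0$ elsewhere. Fix also a rational piecewise polynomial $\chi$ of class $C^{11}$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

Put $\Delta=\Phi(L)-\Phi(-2L)$, so that $e^L/2\le\Delta\le e^L$, and put $C=4\cdot3^{6L}$. We describe the values by independent \emph{shocks} $X_j$ and the prices by \emph{offsets} $t,x_i,s$:
\begin{align*}
v_A&=C+\Delta+L+X_A, & v_i&=C+L+X_i, & v_B&=C-\Delta+L+X_B,\\
p_A&=C+\Delta+t, & p_i&=C+x_i, & p_B&=C-\Delta+s .
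\end{align*}
The buyer thus selects the largest of $X_A-t$, $X_i-x_i$ and $X_B-s$, provided that it exceeds $-L$. We rescale the values into $[1/2,1]$ at the end.

\paragraph{The ordinary items.} Let $\tau(y)$ be the Taylor polynomial of degree $11$ of $\Phi(y/n)$ at $0$, and define
$$g(y)=\begin{cases}\Phi(y/n)&y\le0,\\ \tau(y)(1-y^{12})^{12}&0\le y\le1,\\ 0&y\ge1.\end{cases}$$
This function is $C^{11}$. On $[0,1]$, the difference $\Phi(y/n)-\tau(y)$ and its first two derivatives are at most $y^{10}/10!$, so $(\log\tau)''\le y^{10}$. Also $(12\log(1-y^{12}))''\le-1584y^{10}$. Hence
\begin{equation}\label{eq:slack}
(\log g)''(y)\le-y^{10}\qquad(0\le y<1),
\end{equation}
and $g$ is log-concave. Let $F$ be the distribution function whose density at $v$ is proportional to $g(v+3)$. Since $\int_{-\infty}^0g=nm/(m+1)$ and $0.4\le\int_0^1g\le e^{1/2}$, we have
\begin{equation}\label{eq:mass}
F(-2)=1,\qquad 1-F(-3)\ge\frac1{5n},\qquad F(-3)^n\ge e^{-2}.
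\end{equation}

The ordinary items differ from $F$ by small ripples on the interval $I=[-11/4,-9/4]$, whose midpoint is $u_*=-5/2$. On $[-3,-2]$ the function $F$ is a polynomial of degree $156$. Let $M=156n+7$ and cut $I$ into $4M^2$ equal \emph{blocks}. Cut each block into equal \emph{cells}, one for each \emph{label} $(\alpha,\sigma)$, where $\alpha\in\mathbb Z_{\ge0}^n$, $\sum_i\alpha_i\le7$ and $\sigma\in\{A,B\}$. Let $8r$ be the length of a cell, so that $1/r=\Os(1)$. We name a cell by its midpoint $z$, and write $\alpha(z)$ for the first part of its label. The distribution function of $X_i$ is
$$F_i(v)=F(v)\Bigl(1+\eta\sum_{z:\ \alpha_i(z)>0}\chi\Bigl(\frac{v-z}{2r}\Bigr)(v-u_*)^{\alpha_i(z)}\Bigr).$$
It agrees with $F$ outside $I$. On $I$ we have $F'=\Omega(1/n)$ and $(\log F')''\le-4^{-10}$, while $F_i-F=O(\eta/r^3)$ in $C^3$. We can therefore fix a rational $\eta>0$, depending only on $n$ and with $1/\eta=\Os(1)$, such that every $F_i'$ is a log-concave density.

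The same definitions make sense for $m=\infty$, with $e^u$ in place of $\Phi(u)$. They give distribution functions $\tilde F_i$ with log-concave densities, which we use only in the analysis. We have $F_i=\Os(1)$ and, by~\eqref{eq:phi}, $F_i-\tilde F_i=\Os(1/m)$, both in $C^{11}$. Let
$$H(u)=H(u;x)=\prod_{i=1}^nF_i(x_i+u)$$
be the distribution function of $\max_i(X_i-x_i)$, and define $\tilde H$ likewise. Primes on $H$ denote derivatives in $u$, so $H'=DH$.

The purpose of the ripples is to let us extract any polynomial from $H$ by integration.

\begin{lemma}\label{lem:dict}
For $\sigma\in\{A,B\}$ there is a linear map $P\mapsto\mu_\sigma[P]$ from $\mathcal P_6$ to piecewise polynomials supported in $I$, rational and computable in polynomial time, such that $\mu_\sigma[P]=\Os(\|P\|)$ in $C^{11}$ and
$$\Bigl[\int\mu_\sigma[P]\,(2H+H')\,du\Bigr]_6=P .$$
The support of any $\mu_A[P]$ is at distance at least $7r$ from the support of any $\mu_B[P']$.
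\end{lemma}

\begin{proof}
Let $\beta_z$ be the probability density proportional to $\gamma((u-z)/r)$, which is supported on $[z,z+r]$. Fix a label $(\alpha,\sigma)$. We first build a quadrature rule on the cells with this label, by the standard norming-set argument (see~\cite{JSW99}).

Let $q$ be a univariate polynomial of degree at most $M$. Markov's inequality gives $\max_I|q'|\le4M^2\max_I|q|$, so $q$ varies by at most $\frac12\max_I|q|$ within a block. Looking at the block where $|q|$ is largest, we get
$$|q(u_*)|\le2\max_z\Bigl|\int q\beta_z\Bigr|,$$
where $z$ ranges over the cells with our label. By linear programming duality there are weights $w_z$ with $\sum_z|w_z|\le2$ such that $\nu_{\alpha,\sigma}=\sum_zw_z\beta_z$ satisfies $\int q\,\nu_{\alpha,\sigma}=q(u_*)$ for all such $q$. A linear program of polynomial size finds rational weights of this kind.

Suppose that $|x|_\infty\le r$. On the whole support of $\nu_{\alpha,\sigma}$, the function $H$ coincides with
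$$\prod_iF(x_i+u)\prod_{i:\,\alpha_i>0}\bigl(1+\eta(x_i+u-u_*)^{\alpha_i}\bigr),$$
which is a single polynomial in $u\in I$ of degree at most $M$. Writing $G(x)=\prod_iF(x_i+u_*)$, we obtain
$$\int\nu_{\alpha,\sigma}H\,du=G(x)\prod_{i:\,\alpha_i>0}(1+\eta x_i^{\alpha_i}).$$
If $\alpha$ has $k\le7$ nonzero entries, inclusion--exclusion over the subsets of these entries produces $\eta^kG(x)x^\alpha$. So for every $P_2\in\mathcal P_7$, a combination $\mu$ of the $\nu_{\alpha,\sigma}$ with coefficients $\Os(\|P_2\|)$ satisfies $\int\mu H=GP_2$ near $x=0$.

Given $P$, let $P_1=(2+D)^{-1}P$, which is defined because $D$ is nilpotent on $\mathcal P_6$. Let $P_2=[P_1/G]_7$. Since $G(0)\ge e^{-2}$, we have $\|P_2\|=\Os(\|P\|)$. Take $\mu_\sigma[P]$ to be the corresponding $\mu$. Then $[\int\mu H]_7=P_1$, and $\int\mu(2H+H')=(2+D)\int\mu H$ has the required Taylor polynomial. The last claim holds because $A$ and $B$ use different cells.
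\end{proof}

The wall will be the function
$$W(x)=\int e^{2u}\Bigl(\gamma(u+4)\bigl(\tilde H-\tilde H'\bigr)+\gamma(u+2)\bigl(1-\tilde H\bigr)\Bigr)du .$$
It is very flat at the origin and positive everywhere else.

\begin{lemma}\label{lem:wall}
For all $x\in\R^n$, with $\zeta=\min\{1,|x|_\infty\}$, we have $\Omega(\zeta^{26}/n)\le W(x)\le2\zeta^{13}$.
\end{lemma}

\begin{proof}
Let $d_i=1/n-\tilde F_i'/\tilde F_i$. This function vanishes on $(-\infty,-3]$, is non-decreasing by log-concavity, and is at most $1/n$. Since $\tilde H-\tilde H'=\tilde H\sum_id_i(x_i+u)$, both $\tilde H-\tilde H'$ and $1-\tilde H$ lie in $[0,1]$. The first term of the integrand vanishes outside $[-3-\zeta,-3]$, and the second vanishes outside $[-2,-2+\zeta]$. On these intervals the factor $\gamma$ is at most $\zeta^{12}$. This proves the upper bound.

Suppose that some $x_i\le-\zeta$. For $u\in[-2+\zeta/4,-2+\zeta/2]$ we have $\gamma(u+2)=\Omega(\zeta^{12})$ and $1-\tilde H\ge1-\tilde F_i(-2-\zeta/4)=\Omega(\zeta^{13}/n)$, which gives the lower bound.

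Otherwise all $x_j\ge-1$ and some $x_i\ge\zeta$. For $u\in[-3-\zeta/2,-3-\zeta/4]$ we have $\gamma(u+4)=\Omega(\zeta^{12})$, $\tilde H\ge e^{-4}$ and $d_i(x_i+u)\ge d_i(-3+\zeta/4)$. For $m=\infty$, \eqref{eq:slack} gives $1/n-(\log g)'(y)\ge y^{11}/11$, and so
$$d_i(-3+\zeta/4)=\frac{\int_0^{\zeta/4}g\cdot\bigl(1/n-(\log g)'\bigr)}{\int_{-\infty}^{\zeta/4}g}=\Omega(\zeta^{12}/n).$$
The lower bound follows in this case too.
\end{proof}

\paragraph{The premium and basic items.} These depend on two polynomials $P_A\in\mathcal P_5$ and $P_B\in\mathcal P_6$ of norm at most $1$, which we choose later. For $\sigma\in\{A,B\}$ put
$$\theta_\sigma(u)=\mu_\sigma[P_\sigma](u)\,\Phi(-u),\qquad \Psi_\sigma(x)=\int\mu_\sigma[P_\sigma]\,(2H+H')\,du .$$
Then $[\Psi_\sigma]_6=P_\sigma$, and $\Psi_\sigma=\Os(\|P_\sigma\|)$ in $C^{10}$ on all of $\R^n$. Define $\omega$ by
$$\omega(0)=0,\qquad\omega'(u)=3\gamma(u+4)+\gamma'(u+4)-\gamma(u+2),$$
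and let
$$a=\Phi+\epsilon\theta_A,\qquad b=\Phi+\epsilon\Phi\omega+\epsilon\theta_B .$$
The shocks $X_A$ and $X_B$ have the distribution functions
$$F_A(u)=\frac{a(u)-\Phi(-2L)}{\Delta}\ \text{ on }[-2L,L],\qquad F_B(u)=\frac{b(u)-b(-L)}{1-b(-L)}\ \text{ on }[-L,0].$$
Both densities are log-concave. Indeed, on either side of $[-4,-1]$ they are constant multiples of $\Phi'$. On $[-4,-1]$ we have $\Phi'=\Omega(1)$ and $(\log\Phi')''=-(m-1)/(m+u)^2\le-1/(2m)$. The perturbations change this second derivative by $\Os(\epsilon)=\Os(m^{-3/2})$, which is less than $1/(2m)$.

\paragraph{Excluding distant prices.} We next show that the seller should set $s=0$, which is the highest price at which $B$ is acceptable to every buyer.

\begin{lemma}\label{lem:crude}
Suppose that $\Rev(p)\ge C+\Delta-2$, and let $s$ be the offset of $B$ in $p$. Then $\Rev(p-s\one)\ge\Rev(p)$, and the offsets of $p-s\one$ satisfy $t\in[-2,5]$ and $x_i\ge-L/2$ for all $i$.
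\end{lemma}

\begin{proof}
Consider any prices with revenue at least $C+\Delta-2$, and let $q$ be the probability that $A$ is sold. No other item ever sells for more than $C+L$. Hence $t\ge-2$ and $q>0$, and the latter forces $t\le2L$. The revenue is at most $p_A-(1-q)\Delta/2$, so
\begin{equation}\label{eq:crude}
(1-q)\Delta\le2t+4\le4L+4 .
\end{equation}
We have $\Delta F_A(u)\ge0.9e^u$ on $[0,L]$. If some $x_i<-L/2$, then $A$ is not sold when $X_i\ge-3$ and $X_A<L/2-5$. By~\eqref{eq:mass} this gives $(1-q)\Delta\ge0.9e^{L/2-5}/(5n)$, contradicting~\eqref{eq:crude}. If $s=0$ and $t>5$, then $A$ is not sold when $X_B\ge-1$ and $X_A<t-1$. This gives $(1-q)\Delta\ge\frac12\min\{\Delta,0.9e^{t-1}\}$, which also contradicts~\eqref{eq:crude}. In particular, no prices with $s=0$ earn more than $C+\Delta+5$.

It remains to show that $\Rev(p-s\one)\ge\Rev(p)$, since the previous paragraph then applies to $p-s\one$. If $s\le0$, the buyer makes the same purchase under both vectors, and the claim is clear.

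Suppose that $0<s\le L$. By~\eqref{eq:phi}, \eqref{eq:mass} and the bounds $t\ge-2$ and $x_i\ge-L/2$, the probability of no sale under $p$ is
$$F_B(s-L)\,F_A(t-L)\prod_iF_i(x_i-L)\ \ge\ se^{-L-1}\cdot e^{-2L-3}\cdot e^{-2L-3}\ \ge\ se^{-6L}.$$
Lower all prices by $s$. A buyer who was buying keeps his item and pays $s$ less. Every other buyer now buys, and pays at least $C/2\ge2e^{6L}$. The revenue therefore rises by at least $s$.

Finally, $s>L$ is impossible. In that case we could lower $s$ to $L$ without changing the revenue, because $B$ would still never sell. The preceding step would then give prices with $s=0$ and revenue at least $C+\Delta-2+L>C+\Delta+5$.
\end{proof}

\paragraph{Expanding the revenue.} Write $R(x,t)$ for the revenue when $s=0$. Let
$$J(x,t)=\int_{-\infty}^0H(u)\Phi'(u)\Phi'(t+u)\,du,\qquad \kappa=\int e^{2u}\gamma(u+2)\,du,$$
and define
\begin{align*}
\bar R(x,t)={}&C+\Delta+t-\Phi(t)-\frac tmJ(x,t)\\
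&-\epsilon e^t\bigl(W(x)-\kappa\bigr)+\epsilon e^t\Psi_B(x)-\epsilon e^{-t}\Psi_A(x-t\one).
\end{align*}

\begin{lemma}\label{lem:exp}
Let $t\in[-2,5]$. If all $x_i\ge-L/2$, then $R\le\bar R+\Os(m^{-2})$. On the region $|x|_\infty\le1$ we have $R=\bar R+\Os(m^{-2})$ in $C^9$. Both bounds are uniform in $P_A$ and $P_B$.
\end{lemma}

\begin{proof}
The buyer always buys. If the largest of $X_B$ and the $X_i-x_i$ equals $u$, he prefers the corresponding item to $A$ with probability $F_A(t+u)$, and the seller loses the difference in price. Therefore
\begin{equation}\label{eq:exact}
R=p_A-\int_{-L}^\infty\Delta F_A(t+u)\Bigl(\Bigl(2+\frac t\Delta\Bigr)F_B'H+F_B\sum_i\Bigl(1+\frac{t-x_i}{\Delta}\Bigr)\frac{\partial H}{\partial x_i}\Bigr)du .
\end{equation}
The $i$th summand vanishes when $x_i>L$, so the fractions $t/\Delta$ and $(t-x_i)/\Delta$ are $O(Le^{-L})$ wherever they matter.

For $u>0$ we have $F_B=1$ and $\Delta F_A(t+u)\ge\Delta F_A(t)=\Phi(t)-\Phi(-2L)$. This part of the integral is thus at least $\Phi(t)(1-H(0))-O(m^{-2})$. When $|x|_\infty\le1$ it is exactly zero, and $H(0)=1$.

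For the part with $u\le0$, define the bilinear form
$$\Lambda(\varphi,\psi)=\int_{-\infty}^0\varphi(t+u)\bigl(2\psi'(u)H(u)+\psi(u)H'(u)\bigr)du .$$
Drop the two fractions and the constants $\Phi(-2L)$ and $b(-L)$, and extend the integral to $-\infty$. This turns the part into $\Lambda(a,b)$, with an error of $\Os(L^2e^{-L})=\Os(m^{-2})$. Next,
$$\Lambda(a,b)=\Lambda(\Phi,\Phi)+\epsilon\bigl(\Lambda(\Phi,\Phi\omega)+\Lambda(\Phi,\theta_B)+\Lambda(\theta_A,\Phi)\bigr)+\Os(\epsilon^2).$$
Integration by parts and the identity $\Phi=(1+u/m)\Phi'$ give
\begin{align*}
\Lambda(\Phi,\Phi)&=\Phi(t)H(0)+\int_{-\infty}^0H(u)\bigl(\Phi'(u)\Phi(t+u)-\Phi(u)\Phi'(t+u)\bigr)du\\
&=\Phi(t)H(0)+\frac tmJ(x,t).
\end{align*}
In the other three terms we replace $\Phi$ by the exponential, and in the first of them we also replace $H$ by $\tilde H$. Up to errors of $\Os(1/m)$, we obtain
\begin{align*}
\Lambda(\Phi,\Phi\omega)&\approx e^t\int_{-\infty}^0\bigl((e^{2u}\omega\tilde H)'+e^{2u}\omega'\tilde H\bigr)du=e^t\bigl(W(x)-\kappa\bigr),\\
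\Lambda(\Phi,\theta_B)&\approx-e^t\int e^u\theta_B\,(2H+H')\,du\approx-e^t\Psi_B(x),\\
\Lambda(\theta_A,\Phi)&\approx e^{-t}\int\mu_A[P_A](t+u)\,(2H+H')(u)\,du=e^{-t}\Psi_A(x-t\one).
\end{align*}
The first line uses $\omega(0)=0$ and integrates the $\gamma'$ term by parts. The second integrates $\theta_B'$ by parts. The third uses $t\ge-2$, which keeps the support of the integrand inside $u<0$.

Since $\epsilon/m$ and $\epsilon^2$ are below $m^{-2}$, adding the two parts proves the bounds on values. For $|x|_\infty\le1$, each step remains valid after differentiating up to nine times under the integral sign. Indeed, the argument $t+u$ stays inside $(-2L,L)$, and the estimates for $\Phi$, $\theta_A$, $F_i$ and $F_i-\tilde F_i$ hold in $C^{11}$.
\end{proof}

\paragraph{Inserting the form.} We now work on the region $|x|_\infty\le1$, $t\in[-2,5]$. Let $R^0$ be the function $R$ for $P_A=P_B=0$, and define
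$$t_0(x)=\partial_tR^0(x,0),\qquad V(x)=R(x,t_0(x)),\qquad S(x)=(\partial_tR)(x,t_0(x)).$$
The function $t_0$ approximates the best offset for $A$, and it does not depend on $P_A$ or $P_B$. Let $K=R^0(0,t_0(0))$.

\begin{lemma}\label{lem:jets}
We have $K=C+\Delta-1+\epsilon\kappa+\Os(m^{-2})$. Rational polynomials $P_A,P_B$ of norm $\Os(\delta)$ can be computed in polynomial time such that, for $|x|\le1$,
\begin{align*}
V(x)&=K-\epsilon W(x)-\epsilon\delta\bigl(Q(x)+|x|^6\bigr)+\Os(\epsilon\delta|x|^7),\\
S(x)&=\Os(\epsilon\delta|x|^6).
\end{align*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exp}, $R=C+\Delta+t-e^t+\rho(x,t)$ with $\rho=\Os(1/m)$ in $C^9$. In particular $t_0=\Os(1/m)$ in $C^8$. We apply the identity
$$\varphi(x,t_0)-\varphi(x,0)=t_0\int_0^1(\partial_t\varphi)(x,yt_0)\,dy$$
to $\varphi=\rho$ and to $\varphi=\partial_t\rho$. Up to errors of $\Os(m^{-2})$ in $C^7$, it shows that $V(x)$ equals $R(x,0)$ and that $S(x)$ equals $\partial_tR(x,0)-t_0(x)$. Using Lemma~\ref{lem:exp} again, we get, in $C^7$,
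\begin{equation}\label{eq:VS}
\begin{aligned}
V&=C+\Delta-1+\epsilon\kappa-\epsilon W+\epsilon(\Psi_B-\Psi_A)+\Os(m^{-2}),\\
S&=\epsilon(\Psi_B+\Psi_A+D\Psi_A)+\Os(m^{-2}).
\end{aligned}
\end{equation}
This gives the estimate for $K$. We choose $P_A$ and $P_B$ to satisfy
\begin{equation}\label{eq:system}
[V]_6=K-\epsilon\delta\bigl(Q+|x|^6\bigr),\qquad[S]_5=0 .
\end{equation}

We claim that~\eqref{eq:system} is a \emph{linear} system. In~\eqref{eq:exact}, $F_A$ is affine in $P_A$ and $F_B$ is affine in $P_B$. The terms involving both polynomials contain $\theta_A(t+u)\theta_B(u)$ or $\theta_A(t+u)\theta_B'(u)$. These products vanish for $|t|\le r$ by Lemma~\ref{lem:dict}, and $|t_0|<r$. This proves the claim.

The coefficients of the system are rational and computable in polynomial time. By the chain rule, they are polynomial expressions of bounded degree in derivatives of~\eqref{eq:exact} at $(0,0)$ and at the rational point $(0,t_0(0))$. Each such derivative is obtained by integrating an explicit rational piecewise polynomial of polynomial degree.

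To solve the system, note that $[W]_6=0$ by Lemma~\ref{lem:wall}. Hence, by~\eqref{eq:VS}, the affine map
$$(P_A,P_B)\mapsto\epsilon^{-1}\bigl([V]_6-K,\ [S]_5\bigr)$$
differs by $\Os(m^{-1/2})$, for all arguments of norm at most $1$, from the linear map
$$T(P_A,P_B)=\bigl(P_B-P_A,\ [P_B]_5+P_A+DP_A\bigr).$$
Subtracting the degree-five truncation of the first coordinate from the second gives $(2+D)P_A$. So $T$ is a bijection from $\mathcal P_5\times\mathcal P_6$ to $\mathcal P_6\times\mathcal P_5$ whose inverse has norm $\Os(1)$. For large $c_2$, the system~\eqref{eq:system} therefore has a unique solution, and its norm is $\Os(\delta+m^{-1/2})=\Os(\delta)$. For large $c_1$ this is at most $1$, as the construction requires.

For this solution, \eqref{eq:VS} shows that $V+\epsilon W-K$ and $S$ are $\Os(\epsilon\delta)$ in $C^7$. The lemma follows from~\eqref{eq:system} and Taylor's theorem.
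\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $P_A$ and $P_B$ from Lemma~\ref{lem:jets}, and let $p^*$ have the offsets $x=0$, $t=t_0(0)$ and $s=0$. Then $\Rev(p^*)=K>C+\Delta-2$.

We first consider small $x$. By Lemma~\ref{lem:jets} there is a radius $r_0=n^{-O(1)}\le1/2$, independent of $c_1$ and $c_2$, such that for $|x|\le r_0$ both the remainder in $V(x)$ and the quantity $5S(x)^2$ have absolute value at most $\epsilon\delta|x|^6/4$. For $t\in[-2,5]$ we have $\partial_t^2R=-e^t+\Os(1/m)\le-1/10$, and hence $R(x,t)\le V(x)+5S(x)^2$. Since $W\ge0$,
\begin{equation}\label{eq:near}
R(x,t)\le K-\epsilon\delta\bigl(Q(x)+\tfrac12|x|^6\bigr)\qquad(|x|\le r_0,\ t\in[-2,5]).
\end{equation}

Now let $|x|>r_0$, with all $x_i\ge-L/2$ and $t\in[-2,5]$. Here $t-\Phi(t)\le-1-t^2/20$ and $J=O(1)$. By Lemma~\ref{lem:exp},
\begin{align*}
R(x,t)&\le C+\Delta-1+\epsilon\kappa-\frac{t^2}{20}+O\Bigl(\frac{|t|}m\Bigr)-\frac\epsilon8W(x)+\Os(\epsilon\delta)\\
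&\le K-\frac\epsilon8W(x)+\Os(\epsilon\delta).
\end{align*}
Lemma~\ref{lem:wall} gives $W(x)\ge n^{-O(1)}$, with an exponent independent of $c_1$ and $c_2$. We fix $c_1$ so large that the right-hand side is below $K$ and that $\delta\le r_0$.

Suppose that $\Rev(p)>K$, and let $(x,t)$ be the offsets of $p-s\one$. Then $x_i=(p_i-p_B)-(p_i^*-p_B^*)$. By Lemma~\ref{lem:crude} and the previous paragraph, $|x|\le r_0$. By~\eqref{eq:near}, $\frac12|x|^6<-Q(x)\le\lambda|x|^4$, so $0<|x|<\sqrt{2\lambda}$. This proves part~3, and part~1 follows.

For part~2, let $Q(\xi)=-\lambda<0$ with $|\xi|=1$, and note that $\lambda\le1$. Take $x=h\xi$ with $0<h\le\delta\lambda$. Then $W(x)\le2h^{13}\le\delta h^6/2$, so
$$V(x)-K\ge\epsilon\delta h^4(\lambda-2h^2)\ge\tfrac12\epsilon\delta\lambda h^4 .$$
Letting $h\to0$ shows that $p^*$ is not a local maximum. Taking $h=\delta\lambda$ gives $\OPT\ge K+\epsilon\delta^5\lambda^5/2$.

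All values lie in $[3C/4,3C/2]$. We divide values and prices by $3C/2$, which preserves log-concavity and part~3. Since $C$, $1/\epsilon$ and $1/\delta$ are polynomial in $n$, the gap remains at least $\lambda^5/n^c$ for a constant $c$. The densities have polynomially many pieces of polynomial degree, and every step above takes polynomial time.
\end{proof}

\section{Complexity of Exact Pricing}

For rational discrete distributions there is always an optimal price vector of polynomial bit length, which places the pricing problem in NP~\cite{CDPSY}. We now show that log-concave densities behave differently.

\begin{definition}[The Log-Concave Pricing Problem]
Given a log-concave instance and a rational number $K$, determine whether $\OPT>K$.
\end{definition}

\begin{definition}[The Quartic Negativity Problem]
Given a quartic form $Q$ with rational coefficients, determine whether $Q(x)<0$ for some real vector $x$.
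\end{definition}

\noindent Bl\"aser, Dutta and Jindal~\cite[Theorem~2.3]{BDJ25} proved that deciding nonnegativity of a biquadratic form is $\AR$-complete. Biquadratic forms are quartic, so Quartic Negativity is $\ER$-hard.

\begin{theorem}\label{thm:exact}
Log-Concave Pricing is $\ER$-complete. Deciding whether a given rational price vector is optimal for a log-concave instance is $\AR$-complete, and deciding whether it is a local maximum is $\AR$-hard.
\end{theorem}

\begin{proof}
A real price vector with $\Rev(p)>K$ is a witness that a real RAM can check using~\eqref{eq:rev}. So the first problem is in $\ER$. A rational vector $p^*$ is suboptimal exactly when $\OPT>\Rev(p^*)$, so the second problem is in $\AR$.

For hardness, take a nonzero quartic form, divide it by its norm, and apply Theorem~\ref{thm:main}. Set $K=\Rev(p^*)$. If the form is nonnegative, then $p^*$ is optimal and $\OPT=K$. Otherwise $p^*$ is not a local maximum and $\OPT>K$.
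\end{proof}

\begin{remark}
Since SQRT-SUM is in $\ER$, the numerical barrier found in~\cite{DDT12} persists when every number in the input is rational. Theorem~\ref{thm:exact} also limits what a characterization of optimal prices can achieve. A necessary and sufficient condition for optimality that can be tested in polynomial time would give $\mathrm{P}=\ER$. Short certificates of optimality, such as those supplied by linear programming duality, would give $\mathrm{NP}=\mathrm{coNP}=\ER$.
\end{remark}

The construction also yields a lower bound that needs no complexity assumption. Its proof uses the familiar device of repeated squaring.

\begin{theorem}\label{thm:bits}
For every $k\ge1$ there are a log-concave instance with $k+5$ items and a suboptimal rational price vector $p^*$, both of size $\mathrm{poly}(k)$, such that every rational price vector with higher revenue contains a price with at least $2^k-\mathrm{poly}(k)$ bits.
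\end{theorem}

\begin{proof}
In the variables $z,w,y_0,\ldots,y_k$, let
$$Q=\Bigl(|y|^2+w^2-\frac{z^2}4\Bigr)^2+z^2\Bigl(y_0-\frac z8\Bigr)^2+\sum_{i=0}^{k-1}(zy_{i+1}-y_i^2)^2-\frac{z^2y_k^2}{100}.$$
For $z=1$, $y_i=8^{-2^i}$ and a suitable $w$, only the last term is nonzero. So $Q$ takes a negative value.

At any point where $Q<0$ we have $z\ne0$, and we may scale the point so that $z=1$. Each of the expressions in parentheses then has absolute value below $E=|y_k|/10$. The first of them gives $|y_k|\le1$, so $E\le1/10$. Put $b_i=\frac12\cdot4^{-2^i}$. Then $|y_i|\le b_i+2E$ by induction, because $b_0=1/8$ and
$$(b_i+2E)^2+E\le2b_i^2+8E^2+E\le b_{i+1}+2E.$$
For $i=k$ this yields $|y_k|\le2b_k$. Hence the form $Q/\|Q\|$ has $0<\lambda\le16^{-2^k}/100$.

Apply Theorem~\ref{thm:main} to this form. The vector $p^*$ is suboptimal. For any better rational vector $p$, some number $(p_i-p_j)-(p_i^*-p_j^*)$ is nonzero and at most $4^{-2^k}$ in absolute value. The denominators of these four prices therefore have product at least $4^{2^k}$, and those of $p^*$ have $\mathrm{poly}(k)$ bits.
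\end{proof}

\section{Complexity of Approximate Pricing}

For MHR distributions, the algorithm of Cai and Daskalakis~\cite{CD15} finds prices earning $(1-\varepsilon)\OPT$ in time polynomial in $N^{1/\varepsilon^7}$. Their additive scheme for values in $[0,1]$ also has $1/\varepsilon$ in the exponent. The gap in Theorem~\ref{thm:main} is polynomial in $\lambda$ and $1/n$, which lets us show that neither running time can be made polynomial in $1/\varepsilon$.

\begin{theorem}\label{thm:approx}
There is a constant $c'$ such that, for log-concave instances with $N$ items and values in $[1/2,1]$, it is NP-hard to estimate $\OPT$ within $N^{-c'}$, and NP-hard to find prices with revenue at least $\OPT-N^{-c'}$. In particular, unless $\mathrm{P}=\mathrm{NP}$, there is neither an additive nor a multiplicative FPTAS for these instances.
\end{theorem}

\begin{proof}
We reduce from deciding whether the independence number $\alpha$ of an $n$-vertex graph exceeds a given $k<n$. Let $\Gamma$ be the adjacency matrix of the graph with ones added on the diagonal. The Motzkin--Straus theorem~\cite{MS65} states that the minimum of $y^{\top}\Gamma y$ over the probability simplex is $1/\alpha$. The form
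$$Q(x)=\frac1{2n^3}\Bigl(k\sum_{i,j}\Gamma_{ij}x_i^2x_j^2-|x|^4\Bigr)$$
has $\|Q\|\le1$, and its minimum on the unit sphere is $(k/\alpha-1)/(2n^3)$. So $\lambda=0$ if $\alpha\le k$, and $\lambda\ge1/(2n^4)$ otherwise.

Apply Theorem~\ref{thm:main} and compute $K=\Rev(p^*)$. In the first case $\OPT=K$. In the second case $\OPT\ge K+3N^{-c'}$ for a suitable constant $c'$. An estimate within $N^{-c'}$ distinguishes the two cases. So does a price vector with revenue at least $\OPT-N^{-c'}$, since we can compute its revenue exactly. Finally, $\OPT\le1$, so a multiplicative guarantee implies the corresponding additive one.
\end{proof}

\begin{remark}
The distribution functions of our instances can be evaluated in polynomial time. Theorem~\ref{thm:approx} therefore also applies to algorithms that access the distributions through an oracle for these functions.
\end{remark}

\section{Future Work}

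Log-concavity alone does not make multi-item pricing tractable, but narrower assumptions might. Our instances use two items that differ sharply from the rest, and densities whose degree grows with the number of items. We do not know the complexity of the problem for identically distributed log-concave values, or for parametric families such as uniform or Gaussian values.

Theorem~\ref{thm:exact} concerns the strict inequality $\OPT>K$. The question whether $\OPT\ge K$ is in $\ER$ by the same argument and is NP-hard by Theorem~\ref{thm:approx}, but we have not shown it to be $\ER$-hard for log-concave densities.

Finally, our seller offers no lotteries. With lotteries the problem becomes convex, although infinite-dimensional, and the degenerate critical points that we exploit no longer cause difficulty. It would be interesting to know whether the optimal randomized mechanism for log-concave values admits an FPTAS.

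\end{document}
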